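# A short proof that graphical Gr(7) small cancellation groups are acylindrically hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove, in full generality, the theorems of Gruber and Sisto on the acylindrical hyperbolicity of graphical $Gr(7)$ and $C(7)$ groups. By Euler's formula, any cycle of relators in the Cayley graph can be traversed with fewer than two pieces per relator on average. We construct a periodic line of relators that needs more than two. Comparing the two averages shows that the translation along this line is a loxodromic WPD element.

## 1. Introduction

Let $\Gamma$ be a graph whose edges are oriented and labelled by a set $S$. Both $\Gamma$ and $S$ may be infinite. Maps of labelled graphs always preserve labels and orientations. We assume that the labelling is *reduced*: paths without backtracking have freely reduced labels. So a path is determined by its initial vertex and its label. Put
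$$G=G(\Gamma)=\langle S\mid \text{labels of closed paths in }\Gamma\rangle .$$

The *type* of a vertex of $\Gamma$ is its $\operatorname{Aut}(\Gamma)$-orbit. Two paths in $\Gamma$ are *equivalent* if an automorphism carries one to the other. Paths with the same label are equivalent exactly when one pair, and hence every pair, of corresponding vertices have the same type. A path in an $S$-labelled graph is a *piece* if its label is read on two inequivalent paths of $\Gamma$. Subpaths and inverses of pieces are pieces.

The graph $\Gamma$ satisfies $Gr(7)$ if every closed path in $\Gamma$ made of at most six pieces is null-homotopic. It satisfies $C(7)$ if, in addition, every automorphism of $\Gamma$ is the identity on each component that contains a cycle.

**Theorem** (Gruber–Sisto [GS, Theorems 1.1 and 1.2]).

**(A)** *If $\Gamma$ satisfies $Gr(7)$ and its components are finite, then $G$ is virtually cyclic or acylindrically hyperbolic.*

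**(B)** *If $\Gamma$ satisfies $C(7)$, then $G$ is trivial, infinite cyclic or acylindrically hyperbolic.*

Part (A) includes all classical $C(7)$ and $C'(1/6)$ presentations.

### Previous work

The only proof I know in this generality is that of [GS]. Later related results, such as [ACGH, AH, CG], assume metric small cancellation conditions.

The proof in [GS] relies on Gruber's graphical van Kampen and embedding lemmas, curvature formulas of Lyndon and Strebel, and Strebel's classification of bigons. It makes four separate diagram arguments: for intersections of relators, for hyperbolicity, for loxodromicity and for the WPD condition. It ends with a case analysis of how two translates of an axis can overlap.

### What is new

The new ingredient is Lemma 6 and its use in Lemma 8. They produce a line of relators on which the average number of pieces per relator is *strictly* greater than two. Given this strict inequality, loxodromicity and WPD follow by arithmetic from one Euler count, in the same way for finite and infinite components. No classification of bigons, analysis of quadrangle diagrams or analysis of overlaps is needed. The same count also gives the embedding of relators, the connectedness of their intersections, and hyperbolicity.

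Several ideas are borrowed. Merging faces of diagrams comes from Ollivier [Ol] and Gruber [Gr]. Removing non-piece edges and gluing relators at far-apart vertices come from [Gr, GS]. Our hyperbolic graph is the 1-skeleton of Wise's nerve [Wi], studied for graphical complexes by Osajda and Prytuła [OP].

### Results quoted

**(Q1) Van Kampen's lemma** [LS, §V.1]. The outer boundary label of a finite connected labelled plane graph is freely equal to a product of conjugates of the labels of its bounded faces, one for each face. Conversely, a word freely equal to a product of $f$ conjugates of relators is the outer boundary label of such a graph with at most $f$ bounded faces, all labelled by relators.

**(Q2) Linear isoperimetry** [BH, III.H.2.9]. A connected graph, not necessarily locally finite, is hyperbolic if for some $c$ every closed path of length $n\ge3$ bounds a triangulated disc with at most $cn$ triangles. Here the vertices of each triangle must map to pairwise equal or adjacent vertices.

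**(Q3) The WPD criterion** [Os, Theorem 1.2]. Let a group $G$ act on a hyperbolic graph with base vertex $o$. Suppose that $g\in G$ is loxodromic and that, for every $K$, the set
$$\{h\in G: d(o,ho)\le K,\ d(g^ro,hg^ro)\le K\}$$
is finite for all large $r$. Then $G$ is virtually cyclic or acylindrically hyperbolic. In particular, this alternative holds for hyperbolic groups and for nontrivial free products.

**(Q4) Torsion-freeness** [Gr, Theorem 2.18]. If $\Gamma$ satisfies $Gr(7)$ and $\operatorname{Aut}(\Gamma)=1$, then $G$ is torsion-free. (In [Gr] the alphabet is finite. The general case follows by taking the direct limit over finite subgraphs, which satisfy the $C(7)$ condition as defined there.) We use (Q4) only to sharpen "virtually cyclic" in (B).

## 2. Normalising the graph

For vertices $x,y$ of a labelled graph $C$, let $\rho_C(x,y)\in\{0,1,\dots,\infty\}$ be the least number of pieces that make up a path in $C$ from $x$ to $y$. It satisfies the triangle inequality. For subgraphs, $\rho_C$ denotes the minimum over their vertices.

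**Lemma 1.** *It suffices to prove the Theorem under the following assumptions.*

- **(N1)** *$\Gamma$ is nonempty, every letter of $S$ occurs on it, and every component contains a cycle.*
- **(N2)** *If an edge with endpoints $x,y$ is not a piece, then $\rho_\Gamma(x,y)\ge6$.*
- **(N3)** *In case (B), $\operatorname{Aut}(\Gamma)=1$.*

*Proof.* Call an edge *superfluous* if it is not a piece but its endpoints are joined by a possibly empty concatenation of pieces. Let $s$ be its label and $w_s$ the label of such a joining path. All edges labelled $s$ are equivalent, so each is superfluous and has a joining path labelled $w_s$. These paths contain no superfluous edges. By the Tietze transformations $s=w_s$, we can therefore delete all superfluous edges and their letters at once without changing $G$.

Next delete all tree components. Call the result $\Gamma'$, with alphabet the letters that occur on it. Then $G\cong G(\Gamma')*F$ with $F$ free. If $F\ne1$, then $G$ is infinite cyclic or acylindrically hyperbolic. If $F=1$ and $\Gamma'$ is empty, then $G=1$. Otherwise $G\cong G(\Gamma')$ and $\Gamma'$ satisfies (N1).

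Since $\Gamma'$ is $\operatorname{Aut}(\Gamma)$-invariant, every $\Gamma'$-piece is a $\Gamma$-piece. So $\Gamma'$ satisfies $Gr(7)$.

Suppose an edge $e$ of $\Gamma'$ is not a $\Gamma'$-piece, but its endpoints are joined in $\Gamma'$ by a path $p$ made of at most five $\Gamma'$-pieces. Since $e$ is not superfluous, it is a $\Gamma$-piece. Then $ep^{-1}$ is a closed path made of at most six $\Gamma$-pieces that crosses $e$ exactly once. This contradicts $Gr(7)$ and proves (N2).

In case (B), suppose an automorphism $\phi$ of $\Gamma'$ moves a vertex $v$. Take a homotopically nontrivial closed path $c$ in $\Gamma'$ based at $v$. Every automorphism of $\Gamma$ fixes $v$, so $c$ and $\phi(c)$ are inequivalent in $\Gamma$. Thus $c$ is a $\Gamma$-piece, contradicting $Gr(7)$. ∎

We assume (N1)–(N3) from now on.

## 3. One Euler count

A *lift* of a labelled path is a path in $\Gamma$ with the same label. "Face" will mean bounded face. An *$n$-gon*, for $n\ge1$, is a finite connected labelled plane graph $D$ with the following data:

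- a closed lift of the boundary walk of each face;
- a division of the outer boundary walk into $n$ consecutive, possibly trivial, paths called *sides*, and a lift of each side.

Each edge is traversed twice in total by the face boundaries and sides, so it has two lifts. It is *cancellable* if these lifts are equivalent and do not come from two different sides. We call $D$ *reduced* if it has no cancellable edge and no face with freely trivial label.

Draw a ray to infinity from each of the $n$ *corners* where consecutive sides meet, and count these rays in vertex degrees. The *nodes* are the corners and the vertices of degree other than $2$. They cut $D$ into *arcs*. Write

- $f$ for the number of faces;
- $a$ for the number of arcs traversed by the sides, counted with multiplicity;
- $t\le n$ for the number of nodes of degree $2$.

**Lemma 2.** *Let $D$ be a reduced $n$-gon that has an edge or has $n\ge2$. Then every arc not shared by two different sides is a piece, and*
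$$f+a\le 2n-6+2t.\tag{1}$$

*Proof.* The two lifts of such an arc are inequivalent, so it is a piece. By $Gr(7)$, each face boundary therefore traverses at least seven arcs. No vertex has degree $1$, because the labelling of $\Gamma$ is reduced and so the edge at such a vertex would be cancellable. If there are $V$ nodes and $E$ arcs, we get
$$V-E+f=1,\qquad 3V\le 2E+n+t,\qquad 7f+a\le 2E.$$
Hence $6=6V-6E+6f\le 2n+2t-2E+6f\le 2n+2t-f-a$. ∎

We order $n$-gons by the number of faces, and then by the number of edges.

**Lemma 3.**

1. *A path in $\Gamma$ whose label is trivial in $G$ is closed.*
2. *A non-reduced $n$-gon can be replaced by a smaller one without changing the endpoints of the lifts of its sides.*

*Proof.* There are three ways in which $D$ can fail to be reduced.

*A face has freely trivial label.* By (Q1), the same boundary word can be filled with fewer faces. Keep the sides and their lifts.

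*A cancellable edge $e$ lies between a face $\Pi$ and a different face or a side.* Move the lift of $\partial\Pi$ by an automorphism so that the two lifts of $e$ agree, and delete $e$. In the other face or side, $e$ is replaced by the rest of $\partial\Pi$, whose lift has the same endpoints.

*A cancellable edge $e$ is traversed twice by one face boundary or one side.* Then $e$ separates $D$. That boundary or side contains a subpath $eqe^{-1}$, where $q$ is the outer boundary walk of a component $D'$ of $D-e$. Suppose that the lift of $q$ is closed. Then so is the lift of $eqe^{-1}$, and we can delete $e$ and $D'$.

The label of $q$ is trivial in $G$, so part 1 implies part 2.

Suppose part 1 fails. By (Q1) there is a $1$-gon whose side has a non-closed lift. Take a smallest one, $D$. In the third case above, $D'$ with side $q$ is a smaller $1$-gon, so the lift of $q$ is closed. All three reductions are thus available, and minimality shows that $D$ is reduced. It has an edge, so (1) gives $0\le f+a\le-2$, a contradiction. ∎

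### Cells and their nerve

Let $X$ be the Cayley graph of $G$, with one edge from $x$ to $xs$ for each $x\in G$ and $s\in S$. Given vertices $v\in\Gamma$ and $x\in X$, there is a unique map from the component of $v$ to $X$ that sends $v$ to $x$. By Lemma 3 it is an embedding. We call its image a *cell*.

An isomorphism between components extends to an automorphism of $\Gamma$. So each vertex of a cell has a well-defined type in that cell, and:

> For each vertex $x$ of $X$ and each type, there is exactly one cell in which $x$ has that type.

Consequently, a path in $X$ is a piece if and only if it lies in two distinct cells.

Let $N$ be the graph whose vertices are the cells, two distinct cells being adjacent if they intersect. The cells cover $X$ by (N1), so $N$ is connected. The group $G$ acts on $N$. The stabiliser of a cell embeds in the automorphism group of that cell, so it is finite in both (A) and (B).

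Let $C_1,\dots,C_n$ be cells and let $x_i\in C_i\cap C_{i+1}$ be vertices, with indices mod $n$. Identify each $C_i$ with a component of $\Gamma$. A *filling* is an $n$-gon whose $i$-th side lifts to a path in $C_i$ from $x_{i-1}$ to $x_i$. A filling maps to $X$, with its sides going to these paths. Fillings exist by (Q1), and a smallest filling is reduced by Lemma 3.

**Lemma 4.** *If $A,B$ are adjacent cells, then $A\cap B$ is a tree, and its $\rho_A$-diameter is at most $1$.*

*Proof.* Take a smallest filling for $A,B$ and two distinct vertices of $A\cap B$. It has $a\ge2$ and $t\le2$, so $f=0$ by (1). Hence the two sides reduce to the same path, up to orientation, and the image of this path lies in $A\cap B$. So $A\cap B$ is connected. Every path in it is a piece, so it is a tree by $Gr(7)$. ∎

**Proposition 5.**

1. *If $C_1,\dots,C_n$ is an embedded cycle in $N$, where $n\ge3$, then there are vertices $x_i\in C_i\cap C_{i+1}$ with*
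$$\sum_{i=1}^n\rho_{C_i}(x_{i-1},x_i)\le 2n-6.\tag{2}$$
2. *The graph $N$ is hyperbolic.*

*Proof.* Let $C_1,\dots,C_n$ be any closed path in $N$ with $n\ge3$. Choose the vertices $x_i$ and a filling $D$ so that $D$ is as small as possible.

A node of degree $2$ would be a leaf of $D$ whose edge ends some side $i$ and begins side $i+1$. Deleting this edge would give a smaller filling, with $x_i$ moved inside $C_i\cap C_{i+1}$. So $t=0$, and (1) gives $f+a\le 2n-6$.

If the cells $C_i$ are distinct, an arc shared by two different sides maps into two distinct cells. Together with Lemma 2, this shows that all arcs are pieces. So the sum in (2) is at most $a$, which proves part 1.

For part 2, the graph $D$ and its rays cut the plane into $f$ faces and $n$ unbounded regions. Assign $C_i$ to the unbounded region along side $i$. Assign to each face a cell containing the image of its boundary. The dual cell structure is a disc bounded by the given closed path, with one $d$-sided polygon for each node of degree $d\ge 3$. The cells assigned to the vertices of this polygon all contain the image of the node, so they are pairwise equal or adjacent. Triangulating the polygons gives
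$$\sum_{\text{nodes}}(d-2)=2E+n-2V=n+2f-2<5n$$
triangles. Now apply (Q2). ∎

Diagrams are not used again.

## 4. More than two pieces per cell

The *weight* of a path $C_0,\dots,C_\ell$ in $N$ is
$$\min\Big\{\sum_{i=1}^{\ell-1}\rho_{C_i}(x_{i-1},x_i)\ :\ x_i\text{ a vertex of }C_i\cap C_{i+1}\Big\}.$$
The path is *straight* if each subpath of length two has weight at least $2$. Its weight is then at least $2(\ell-1)$. A straight path is *heavy* if its weight exceeds $2(\ell-1)$. A straight path with a heavy subpath is heavy.

The example to keep in mind is the tiling of the hyperbolic plane by heptagons, three at each vertex. Two sides of a tile are at most two edges apart, so no path of length two is heavy. But a path that bears left in one tile and right in the next needs five edges to cross these two tiles. The next lemma provides "left" and "right" in general.

**Lemma 6.** *Let $A,B$ be adjacent cells and $P=A\cap B$. Suppose every edge of $A$ is a piece. For a cell $A'$ adjacent to $A$, define its shadow*
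$$Z_A(A')=\{z\text{ a vertex of }P:\ \rho_A(z,A\cap A')\le2\}.$$

1. *Each shadow is empty or is the vertex set of a subtree of $P$.*
2. *There are a vertex $x\in A$ and cells $A',A''\ne A$ containing $x$ whose shadows are disjoint.*
3. *For these, $\rho_A(x,P)\ge3$, and the paths $A',A,B$ and $A'',A,B$ are straight.*

*Proof.* All homotopies below take place in $A$ and fix endpoints.

(1) Two vertices of $Z_A(A')$ are joined through $A\cap A'$ by a path $p$ made of at most $2+1+2$ pieces. Every vertex of $p$ is within $\rho_A$-distance $2$ of $A\cap A'$. The reduced path in $P$ with the same endpoints is one piece, so it is homotopic to $p$ by $Gr(7)$. It is therefore the reduction of $p$, and its vertices lie in the shadow.

(2) Take a cycle $e_1\cdots e_r$ in $A$, where $e_i$ runs from $x_{i-1}$ to $x_i$ and indices are mod $r$. Choose a cell $A_i\ne A$ containing $e_i$. Both $A_i$ and $A_{i+1}$ contain $x_i$. Suppose that for every $i$ their shadows share a vertex $z_i$. Then there are paths $u_i,v_i$ in $A$ from $z_i$ to $x_i$ such that

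- $u_i$ consists of at most two pieces followed by a path in $A\cap A_i$;
- $v_i$ consists of at most two pieces followed by a path in $A\cap A_{i+1}$.

The closed path $u_iv_i^{-1}$ is made of at most six pieces, so $u_i\simeq v_i$. The path $v_{i-1}e_iu_i^{-1}$ is made of at most five pieces, because its middle part lies in $A\cap A_i$. So it is homotopic to a path in $P$. Multiplying these paths for $i=1,\dots,r$ shows that $v_0(e_1\cdots e_r)v_0^{-1}$ is homotopic to a closed path in the tree $P$. This is impossible.

(3) A vertex of $P$ within $\rho_A$-distance $2$ of $x$ would lie in both shadows. So $\rho_A(x,P)\ge3$. The trees $A\cap A'$ and $A\cap A''$ contain $x$ and have $\rho_A$-diameter at most $1$, so they are at distance at least $2$ from $P$. ∎

**Corollary 7.** *For any adjacent cells $A,B$ there is a vertex $x\in A$ with $\rho_A(x,A\cap B)\ge3$.*

*Proof.* If every edge of $A$ is a piece, use Lemma 6. Otherwise (N2) gives two vertices at distance at least $6>2+1+2$, and one of them works. ∎

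A *block* is a path $C_1,\dots,C_k$ in $N$, with $k\ge1$, together with two *ends* $x\in C_1$ and $y\in C_k$. We require that every path $C_0,C_1,\dots,C_k,C_{k+1}$ in $N$ with $x\in C_0$ and $y\in C_{k+1}$ is straight. The block is *heavy* if all these paths are heavy. Its *end types* are the type of $x$ in $C_1$ and the type of $y$ in $C_k$. Blocks can be made in two ways.

*Capping.* A straight path with $k\ge2$ cells becomes a block if we choose $x$ and $y$ by Corollary 7, at distance at least $3$ from $C_1\cap C_2$ and $C_{k-1}\cap C_k$ respectively. This follows from Lemma 4. A heavy path gives a heavy block.

*Gluing.* Suppose the last end type of one block differs from the first end type of another. Translate the second block by an element of $G$ so that these two ends coincide. The two cells meeting there are distinct, because the types differ. So the concatenation is a block, and it is heavy if the first block is.

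**Lemma 8.** *There is a heavy block with distinct end types.*

*Proof.* **Step 1: a heavy block.** Suppose some edge of a cell is not a piece. That cell, with the endpoints of the edge as ends, is a heavy block: by (N2) and Lemma 4, every extension has weight at least $6-2=4$.

Now suppose every edge is a piece, and take adjacent cells $A,B$. Apply Lemma 6 in $A$ and in $B$. We get disjoint shadows $Z_A(A'),Z_A(A'')$ and disjoint shadows $Z_B(B'),Z_B(B'')$, all in the tree $P=A\cap B$.

Some shadow of the first pair misses some shadow of the second. This is clear if one of the four is empty. Otherwise an edge of $P$ separates the first two subtrees. One of the second two subtrees does not contain this edge, and so lies on one side of it.

Say $Z_A(A')\cap Z_B(B')=\emptyset$. The path $A',A,B,B'$ is straight. For each vertex $z\in P$, the numbers $\rho_A(A'\cap A,z)$ and $\rho_B(z,B\cap B')$ are both at least $2$, and one is at least $3$. So the path is heavy, and capping it gives a heavy block.

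**Step 2: distinct end types.** This step uses that $\Gamma$ has two non-isomorphic components or that $\operatorname{Aut}(\Gamma)=1$. *The lemma is asserted, and will be used, only under this assumption*; the remaining case is treated directly at the start of Section 5.

Suppose that the block $(x;C_1,\dots,C_k;y)$ from Step 1 has both ends of type $\tau$.

If $\Gamma$ has two non-isomorphic components, choose a cell $C_{k+1}$ through $y$ that is not isomorphic to $C_k$. By Corollary 7, choose $y'\in C_{k+1}$ at distance at least $3$ from $C_k\cap C_{k+1}$. Then $(x;C_1,\dots,C_{k+1};y')$ is a heavy block, and $y'$ does not have type $\tau$.

If $\operatorname{Aut}(\Gamma)=1$, types are just vertices of $\Gamma$. The one-cell block of Step 1 has distinct end types, so we are in the case where every edge is a piece. Let $v$ be a neighbour of $\tau$ in $\Gamma$. By $Gr(7)$, $v\ne\tau$. Let $A$ and $B$ be the cells in which $1\in G$ has type $\tau$ and type $v$, respectively. In each of them, the only vertex of type $\tau$ is within distance $1$ of $A\cap B$. So capping the path $A,B$ gives a block with neither end of type $\tau$. Glue it to the heavy block. ∎

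## 5. Proof of the Theorem

First suppose that we are in case (A) and all components of $\Gamma$ are isomorphic. Then $N$ is locally finite, and $G$ acts transitively on its vertices with finite stabilisers. By Proposition 5, $G$ is a hyperbolic group, and we are done.

In all other cases, $\Gamma$ has two non-isomorphic components or, by (N3), $\operatorname{Aut}(\Gamma)=1$. So Lemma 8 gives a heavy block $(x;C_1,\dots,C_k;y)$ with distinct end types.

**The line.** Let $g\in G$ satisfy $gx=y$. Gluing the $\langle g\rangle$-translates of the block gives a straight bi-infinite path $L=(C_i)_{i\in\mathbb Z}$ with $C_{i+k}=gC_i$. Each subpath $C_{rk},\dots,C_{rk+k+1}$ is heavy. These subpaths have disjoint sets of interior indices, and a segment of $L$ of length $\ell$ contains at least $\ell/k-2$ of them. So the weight of such a segment is at least
$$2(\ell-1)+\frac{\ell}{k}-2=\Big(2+\frac1k\Big)\ell-4.\tag{3}$$

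The path $L$ is embedded. Indeed, it does not backtrack, because a backtrack has weight $0$. A shortest closed segment would thus be an embedded cycle of length $n\ge3$. By straightness it would have weight at least $2n-2$, contradicting (2).

**The comparison.** Suppose an embedded cycle in $N$ consists of one or two segments of $G$-translates of $L$, of total length $\ell$, and $m\ge1$ further edges. By (2) and (3),
$$\Big(2+\frac1k\Big)\ell-8\le 2(\ell+m)-6,$$
and therefore
$$\ell\le k(2m+2)\le 4km.\tag{4}$$

**The element $g$ is loxodromic.** Cut a geodesic from $C_i$ to $C_j$ at all its vertices on $L$. Each resulting subpath is an edge of $L$ or forms an embedded cycle with a segment of $L$. Applying (4) to these cycles and summing gives
$$|i-j|\le 4k\,d_N(C_i,C_j).\tag{5}$$
In particular, $d_N(C_0,g^rC_0)\ge|r|/4$.

**The WPD condition.** Fix $K$, let $r>16K$, and put $M=rk$. Let $\sigma$ be the segment $C_0,\dots,C_M$, and note that $C_M=g^rC_0$. Suppose $h\in G$ satisfies
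$$d_N(C_0,hC_0)\le K,\qquad d_N(C_M,hC_M)\le K.$$
We claim that $\sigma$ and $h\sigma$ share a vertex.

Suppose they do not. Geodesics from $C_0$ to $hC_0$ and from $C_M$ to $hC_M$ contain subpaths $\alpha$ and $\beta$ that join $\sigma$ to $h\sigma$ and have no interior vertex on either. By (5), $d_N(C_0,C_M)>2K$, so $\alpha$ and $\beta$ are disjoint. Together with a segment of $\sigma$ and a segment of $h\sigma$, they form an embedded cycle with $m\le2K$.

By (5) again, $\alpha$ meets $\sigma$ at an index at most $4kK$, and $\beta$ meets it at an index at least $M-4kK$. So (4) gives $M-8kK\le 8kK$. This contradicts $r>16K$ and proves the claim.

Thus $hC_i=C_j$ for some $0\le i,j\le M$. Cell stabilisers are finite, so there are only finitely many such $h$.

By Proposition 5 and (Q3), $G$ is virtually cyclic or acylindrically hyperbolic. This proves (A). In case (B), $G$ is also torsion-free by (Q4), and a torsion-free virtually cyclic group is trivial or infinite cyclic. ∎
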